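\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}

\title[Generalized skew-shifts with arbitrary frequency]
{Minimality and invariant graphs for generalized skew-shifts with arbitrary irrational frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study maps $T(x,y)=(x+\omega,h(x,y))$ of $\T^2$, where $\omega$ is any irrational number and $h$ is uniformly increasing in both variables. Bjerkl\"ov proved that $T$ is minimal and has exactly two ergodic measures, carried by graphs, when $\omega$ is Diophantine and $h=g(x)+f(y)$, with $g$ of degree 2 and $f$ strongly contracting. We remove the restrictions on the frequency and the degree, and bound the Lyapunov exponent optimally up to an additive constant. We also prove two results with no smallness assumption. Every such $T$ of class $C^{1+\alpha}$, $\alpha>1/2$, is minimal, as is the projective action of every monotone Lipschitz cocycle. For $h=kx+y+\frac{a}{2\pi}\sin 2\pi y$, $k\ne0$, the whole description (minimality, one attracting and one repelling graph) holds for all $0<|a|<1$.

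\bigskip
MSC2020: 37C40, 37C70, 37E30
\end{abstract}
\maketitle

\section{Introduction}
For irrational $\omega$ and an integer $k\neq0$, the skew-shift $(x,y)\mapsto(x+\omega,kx+y)$ of $\T^2=\R^2/\Z^2$ is minimal and uniquely ergodic. Bjerkl\"ov \cite{B} examined what becomes of these properties for the maps
\begin{equation}\label{gf}
T(x,y)=(x+\omega,g(x)+f(y)).
\end{equation}
He assumed that $\omega$ is Diophantine, that $g$ is increasing of degree 2, and that the circle homeomorphism $f$ contracts most of the circle by a very small factor $\ve$. His theorem says that minimality survives while unique ergodicity does not. There are exactly two ergodic measures, each lives on a measurable graph, and one of the graphs attracts almost every point at a rate $\ve^{n/2}$. It is thus a Strange Nonchaotic Attractor. The proof is an induction over scales, and the admissible $\ve$ depends on the Diophantine constant.

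Here we show that the arithmetic of $\omega$ plays no r\^ole in this theorem. We also show that, for smooth maps, minimality follows from monotonicity alone.

\subsubsection{Perturbed skew-shifts}
Kim, Kim, Hunt and Ott \cite{KKHO} found numerically that adding a small multiple of $\sin2\pi y$ to the fiber map of the skew-shift creates an attractor with negative Lyapunov exponent. Assuming a negative exponent, they proved topological transitivity. These maps are out of reach of the inductive methods of \cite{B,Ja,Y}, which need strong contraction. We note that transitivity does not imply minimality for general quasi-periodically driven circle homeomorphisms \cite{BCJL}. For recent results on non-monotone forcing, valid for a set of frequencies of positive measure, see \cite{R}.

\subsubsection{Cocycles}
If the fiber maps are projective, complex analysis is available. In this way Herman \cite{H} obtained non-zero exponents for all frequencies. Avila and Krikorian \cite{AK} developed Kotani theory for monotonic $SL(2,\R)$-cocycles, and proved that the projective action of a premonotonic cocycle with H\"older continuous derivative is minimal. It is asked in \cite{B} whether less regularity suffices. Theorem \ref{t2} shows that it does for one frequency, and it also covers non-projective fiber maps.

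\subsection{Main object}
Throughout, $\omega$ is an arbitrary irrational number and
$$
T(x,y)=(x+\omega,h(x,y)).
$$
We identify $h$ with a lift, so that $h(x+1,y)=h(x,y)+k$ and $h(x,y+1)=h(x,y)+1$. We write $(x_n,y_n)=T^n(x,y)$ and define the fibered Lyapunov exponent by
$$
\lambda(x,y)=\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\log\partial_yh(x_j,y_j).
$$

\subsection{Assumptions on $h$}
The first condition is in force in the whole paper.
\begin{itemize}
\item[$(A1)$] \emph{There are $\kappa,L>1$ such that, for all $x,y$ and all $t>0$,
$$
t/\kappa\le h(x+t,y)-h(x,y)\le\kappa t,\qquad t/L\le h(x,y+t)-h(x,y)\le Lt.
$$
Moreover, either $T$ has the form \eqref{gf}, or $\partial_yh$ exists and is continuous.}
\end{itemize}
It forces $1\le k\le\kappa$. Maps which decrease in $x$ are reduced to this case by the reflection $x\mapsto-x$. The second condition is the contraction hypothesis of \cite{B}, without its bound on $L$. It is used only in Theorem \ref{t1}.
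\begin{itemize}
\item[$(A2)$] \emph{$T$ has the form \eqref{gf}, and there are disjoint open intervals $A,B\subset\T$ with $|\T\setminus B|<\ve$ and $|f(\T\setminus A)|<\ve$, such that $f'\le\ve$ a.e.\ on $B$ and $f'\ge1/\ve$ a.e.\ on $A$.}
\end{itemize}

\subsection{Statement of results}
\begin{thm}\label{t1}
For every $\kappa>1$ there are $\ve_0,C>0$, depending only on $\kappa$, such that the following holds whenever $\omega$ is irrational and $T$ satisfies $(A1)$ and $(A2)$ with $\ve\le\ve_0$.
\begin{enumerate}
\item $T$ is minimal, provided that $L\le\exp(\ve^{-1/2})$ or that $f$ is piecewise $C^1$.
\item $\lambda(x,y)\le\log\ve+C$ for a.e.\ $(x,y)\in\T^2$.
\item $T$ has exactly two ergodic invariant probability measures. They are the lifts of Lebesgue measure to the a.e.\ invariant graphs of two measurable functions $u,s:\T\to\T$.
\item For a.e.\ $x$ and all $y\ne s(x)$ we have $d(y_n,u(x_n))\le C_{x,y}\,(C\ve)^n$, $n\ge0$.
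\end{enumerate}
\end{thm}

\begin{rem}
In \cite{B} the constant $L$ is at most a fixed power of $1/\ve$, so Theorem \ref{t1} contains the theorem proved there. The bound (2) is optimal up to the value of $C$, since the map in \cite[Example 1]{B} has $f'\ge\ve/2$.
\end{rem}

\begin{thm}\label{t2}
Let $\omega$ be irrational and let $T$ satisfy $(A1)$. Then $T$ is minimal in each of the following cases:
\begin{enumerate}
\item $h$ is $C^1$, and its partial derivatives are $\alpha$-H\"older in $x$, uniformly in $y$, for some $\alpha>1/2$;
\item $T$ is the projective action of a continuous $SL(2,\R)$-cocycle;
\item $\partial_yh$ is continuous and $T$ has no absolutely continuous invariant probability measure.
\end{enumerate}
\end{thm}

The last theorem treats the example of \cite{KKHO} for all non-zero couplings for which it is a diffeomorphism. It includes the map plotted in \cite[Figure 1]{B}.

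\begin{thm}\label{t3}
Let $\omega$ be irrational, $k\in\Z\setminus\{0\}$, $0<|a|<1$, and
$$
T(x,y)=\Big(x+\omega,\ kx+y+\frac a{2\pi}\sin2\pi y\Big).
$$
Then $T$ is minimal and conclusion $(3)$ of Theorem \ref{t1} holds. There is $\lambda^u<0$ such that, for a.e.\ $x$ and all $y\neq s(x)$, we have $\lambda(x,y)=\lambda^u$ and $d(y_n,u(x_n))\to0$ exponentially fast. Moreover, $\lambda^u=-a^2/4+O(|a|^{5/2})$ as $a\to0$, uniformly in $\omega$ and $k$.
\end{thm}

\begin{rem}
a) Conclusion (3) does not extend to all non-rotations $f$. If $f$ commutes with $y\mapsto y+1/2$, then attracting points come in pairs.

b) We do not know whether $(A1)$ alone implies minimality.
\end{rem}

\subsection{Outline of the paper}
There is no induction over scales. In Section 2 we count how often an orbit over $x+t$ overtakes an orbit over $x$. The resulting identity is a special case of a formula of Duarte, Gorodetski and Kleptsyn \cite[Theorem 2.3]{DGK}. It shows that invariant measures put little mass in a certain cone of directions. In Section 3 we turn this into the estimate on which the paper rests, Lemma \ref{thin}: an invariant measure cannot be both steep and concentrated near a short curve. The averaging over directions used there comes from the theory of projections of planar measures; see \cite{M} and, for cones, Chang and Tolsa \cite{CT}. Rectifiability of the measures on certain Strange Nonchaotic Attractors was proved, in another way, by Fuhrmann and Wang \cite{FW}.

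In Section 4 the theorems are derived from three propositions. The first is a Kotani-type alternative (compare \cite{AK}), proved in Section 5. The other two give minimality in the two cases of the alternative, and are proved in Sections 6 and 7. Section 8 contains two auxiliary lemmas.

\section{Preliminaries}
\subsection{Some notations}
Let $H_n(x,y)\in\R$ be the second coordinate of the $n$th iterate of the lift of $T$. It is increasing in $y$. In $x$ it is increasing for $n>0$ and decreasing for $n<0$.

Invariant measures are Borel probability measures. Such a measure $\mu$ projects to Lebesgue measure in $x$. Its conditional measures $\mu_x$ satisfy $h(x,\cdot)_*\mu_x=\mu_{x+\omega}$. We use the same symbols for the periodic lifts of $\mu$ and $\mu_x$. In double integrals, $p$ runs over a fundamental domain, $p'$ runs over $\R^2$, and $p'-p=(t,v)$. We put $e(z)=e^{2\pi iz}$.

By \emph{recurrence} we mean the following fact: if $G$ is a measurable function, then for $\mu$-a.e.\ $p$ the value $G(p)$ is a limit point of $G(T^np)$, both as $n\to\infty$ and as $n\to-\infty$.

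\subsection{Overtaking}
\begin{lemma}\label{cross}
Let $t>0$. Then $\frac1n(H_n(x+t,0)-H_n(x,0))\to kt$ for a.e.\ $x$, and every invariant measure $\mu$ satisfies
\begin{equation}\label{crosseq}
\int\mu_{x+t+\omega}\big((h(x,y),h(x+t,y)]\big)\,d\mu(x,y)=kt.
\end{equation}
\end{lemma}
\begin{proof}
The measure $dx\,d\mu_x(y)\,d\mu_{x+t}(y')$ on $\T^3$ is invariant under the map $(x,y,y')\mapsto(x+\omega,h(x,y),h(x+t,y'))$. Put $v_n=H_n(x+t,y')-H_n(x,y)$. Then $v_1-v_0$ is a continuous function on $\T^3$. Its Birkhoff sums $v_n-v_0$ differ by at most 2 from $H_n(x+t,0)-H_n(x,0)$, whose integral is $nkt$. Thus $v_1-v_0$ has mean $kt$. The limit of its Birkhoff averages is an invariant function of $x$ alone, so it equals $kt$ a.e.

Since $\lceil v_0\rceil-v_0$ is a bounded function on $\T^3$, also $\lceil v_1\rceil-\lceil v_0\rceil$ has mean $kt$. For $j\in\Z$, the inequality $v_0>j$ implies $v_1>j$. Hence $\lceil v_1\rceil-\lceil v_0\rceil$ is the number of integers $j$ with $v_0\le j<v_1$. This is the number of lifts of $y'$ with $h(x,y)<h(x+t,y')\le h(x+t,y)$, and \eqref{crosseq} follows.
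\end{proof}

By $(A1)$ and invariance, $\int\mu_{x+t}((y,y+t/\kappa])\,d\mu\le kt$. Using the symmetry between $p$ and $p'$ we get, for Borel functions $\phi\ge0$,
\begin{equation}\label{cone}
\iint_{0<v/t<1/\kappa}\frac{\phi(|t|)}{|t|}\,d\mu(p')\,d\mu(p)\le2k\int_0^\infty\phi(t)\,dt.
\end{equation}
If $h=kx+f(y)$, the same holds for the cone $0<v/t<k$.

\section{Some formulae}
\subsection{Slopes}
Let $\mu$ be ergodic. We have $\mu(B(p,r))\le2r$ for small $r$. We call $\mu$ \emph{diffuse} if $\mu(B(p,r))=o(r)$ for $\mu$-a.e.\ $p$.

Suppose that $\mu$ is not diffuse. Since $T$ is bi-Lipschitz, ergodicity gives $\limsup_{r\to0}\mu(B(p,r))/r>0$ a.e. By \eqref{cone}, for a.e.\ $p$ the function $1/|t|$ is $\mu$-integrable near $p$ in the cone $0<v/t<1/\kappa$. So the part of $B(p,r)$ in this cone has measure $o(r)$. By Lemma \ref{rect}, $\mu$ is carried by countably many $C^1$ curves. Their points with vertical tangent project to a Lebesgue null set, so we may take the curves to be graphs over intervals. By the density theorem, through $\mu$-a.e.\ $p$ there passes one of these graphs, $\Gamma_p$, with
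\begin{equation}\label{tangent}
\mu(B(p,r)\setminus\Gamma_p)=o(r).
\end{equation}
Let $\sigma(p)\in\R$ be its slope at $p$. Two $C^1$ graphs have the same slope over a.e.\ $x$ where they meet, so $\sigma$ is well defined a.e. For diffuse measures we put $1/|\sigma|=0$.

\begin{lemma}\label{slope}
Let $\mu$ be ergodic and not diffuse. Then, $\mu$-a.e., $\partial_yh$ exists and
\begin{equation}\label{rec}
\sigma\circ T=\tau+\sigma\,\partial_yh,\qquad\text{where }1/\kappa\le\tau\le\kappa.
\end{equation}
Furthermore,
\begin{equation}\label{lyap}
\lambda(\mu):=\int\log\partial_yh\,d\mu=-\int\log\Big(1+\frac{\tau}{\sigma\,\partial_yh}\Big)d\mu.
\end{equation}
Either $\sigma\ge1/\kappa$ a.e.\ and $\lambda(\mu)<0$, or $\sigma\le-1/(\kappa L)$ a.e.\ and $\lambda(\mu)>0$.
\end{lemma}
We call $\mu$ \emph{attracting} in the first case and \emph{repelling} in the second.
\begin{proof}
Take two of the graphs, the first being $y=w(x)$, and consider the set of $x$ for which $T(x,w(x))$ lies on the second. At a density point of this set, the slope of the second graph is the limit, along the set, of
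$$
\frac{h(x+t,w(x))-h(x,w(x))}t+\frac{h(x+t,w(x+t))-h(x+t,w(x))}t.
$$
The first term lies in $[1/\kappa,\kappa]$. If $\partial_yh$ is continuous, the second tends to $\sigma\partial_yh$. For maps \eqref{gf} the same is true at a.e.\ $x$ with $w'(x)\ne0$, since $w$ is a local diffeomorphism there. Where $w'(x)=0$, the second term tends to $0$. Thus $\sigma\ge0$ implies $\sigma\circ T\ge1/\kappa$. By ergodicity, either $\sigma\ge1/\kappa$ a.e.\ or $\sigma<0$ a.e., and \eqref{rec} follows. If $\sigma<0$ a.e., then \eqref{rec} gives $|\sigma|\ge\tau/\partial_yh\ge1/(\kappa L)$.

By \eqref{rec},
$$
\log|\sigma\circ T|-\log|\sigma|=\log\partial_yh+\log\Big(1+\frac\tau{\sigma\,\partial_yh}\Big).
$$
The last term has the sign of $\sigma$, so the left side is bounded from one side. Its Birkhoff averages tend to $0$ in measure. Hence it is integrable with integral $0$. This gives \eqref{lyap} and the sign of $\lambda(\mu)$.
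\end{proof}

\subsection{Mass near a curve}
\begin{lemma}\label{energy}
Let $\mu$ be ergodic and $E\subset\T^2$ a Borel set. Divide $\T^2$ into squares $D$ of side $r$, where $1/r$ is an integer. Then
$$
\sum_D\mu(E\cap D)^2\le36\kappa^2r^2+18r\int_E\frac{d\mu}{|\sigma|}.
$$
In particular, a diffuse measure has a density in $L^2(\T^2)$.
\end{lemma}
\begin{proof}
Let $0<\eta<r/6$ and $\frac1{3\kappa}\le b\le\frac2{3\kappa}$. The range of $y-bx$ on $D$ is covered by at most $3r/\eta$ intervals of length $\eta$. By the Cauchy--Schwarz inequality,
$$
\mu(E\cap D)^2\le\frac{3r}\eta\,(\mu\times\mu)\{p,p'\in E\cap D:\ |v-bt|\le\eta\}.
$$
We sum over $D$ and average over $b$. A pair with $|t|>3\kappa\eta$ is counted only if $0<v/t<1/\kappa$, and then for a proportion at most $6\kappa\eta/|t|$ of the $b$. By \eqref{cone}, these pairs contribute at most $(3r/\eta)\cdot6\kappa\eta\cdot2kr\le36\kappa^2r^2$. The other pairs contribute at most
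$$
3r\int_E\frac1\eta\,\mu\{p':|t|\le3\kappa\eta,\ |v|\le3\eta\}\,d\mu(p).
$$
The integrand is at most $6\kappa$. Its upper limit as $\eta\to0$ is at most $6/|\sigma(p)|$, by \eqref{tangent} or by the definition of a diffuse measure. Fatou's lemma gives the inequality. For diffuse $\mu$ and $E=\T^2$ it says that the step functions $\mu(D)/r^2$ are bounded in $L^2$, and these converge weakly to $\mu$.
\end{proof}

We call a set \emph{$r$-thin} if it lies within vertical distance $r$ of the graph of a continuous monotone function with total variation at most $\kappa$, defined on an interval of length at most $1$. For $r<1$ such a set meets at most $C(\kappa)/r$ squares of side comparable to $r$. The Cauchy--Schwarz inequality therefore gives:

\begin{lemma}\label{thin}
If $\mu$ is ergodic and $E$ is an $r$-thin Borel set, then
$$
\mu(E)^2\le C(\kappa)\Big(r+\int_E\frac{d\mu}{|\sigma|}\Big).
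$$
\end{lemma}

\subsection{A lower bound for the exponent}
For linear $g$ the same argument can be run without losing constants. This is needed only for Theorem \ref{t3}.

\begin{lemma}\label{fourier}
Let $h=kx+f(y)$. Let $\mu$ be an average of finitely many ergodic measures, all attracting or all repelling, and suppose that the atoms of $\mu_x$ have mass at most $1/Q$. Then
$$
|\lambda(\mu)|\ge Q\sum_{m\ge1}\frac1m\left(\Big|\int e(my)\,d\mu\Big|^2+\Big|\int e(mf(y))\,d\mu\Big|^2\right).
$$
\end{lemma}
\begin{proof}
Here $\tau=k$, so either $\sigma>k$ a.e.\ or $\sigma<0$ a.e. By \eqref{rec}, \eqref{lyap} and invariance,
\begin{equation}\label{lyap2}
|\lambda(\mu)|=\int\Big|\log\frac\sigma{\sigma-k}\Big|\,d\mu=\int\!\!\int_0^k\frac{db}{|\sigma-b|}\,d\mu.
\end{equation}
Let $\psi(t)=\max(1-|t|,0)$, $\psi_\eta(t)=\psi(t/\eta)/\eta$ and $\phi(t)=\psi(t/N)$. Their Fourier transforms are non-negative. For $0<\beta<k/2$, expansion in a Fourier series gives
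\begin{multline}\label{parseval}
\iint\phi(t)\int_\beta^{k-\beta}\psi_\eta(v-bt)\,db\,d\mu(p')\,d\mu(p)\\
=\sum_{n,m\in\Z}|\hat\mu(n,m)|^2\,\hat\psi(\eta m)\int_\beta^{k-\beta}\hat\phi(n+bm)\,db.
\end{multline}
(A continuous function with non-negative Fourier coefficients has an absolutely convergent Fourier series.)

If $|t|>\eta/\beta$, the inner integral on the left is at most $1/|t|$, and it vanishes unless $0<v/t<k$. By \eqref{cone}, these pairs contribute at most $k\hat\phi(0)$. For fixed $p$ and $b$, the integral of $\psi_\eta(v-bt)$ over the $p'$ with $|t|\le\eta/\beta$ is at most $2/\beta$ when $\eta$ is small. Its upper limit as $\eta\to0$ is at most $1/(Q|\sigma(p)-b|)$, by \eqref{tangent} and because $\mu\le dx/Q$ on $\Gamma_p$. By \eqref{lyap2}, the upper limit of \eqref{parseval} is thus at most $k\hat\phi(0)+|\lambda(\mu)|/Q$.

We let $\eta\to0$ and then $\beta\to0$, and cancel the term $n=m=0$. This gives
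$$
\sum_{m\ne0}\sum_n|\hat\mu(n,m)|^2\int_0^k\hat\phi(n+bm)\,db\le\frac{|\lambda(\mu)|}Q.
$$
Keep only the terms $n=0$ and $n=-km$. For these the integral tends to $1/(2|m|)$ as $N\to\infty$. Finally, $|\hat\mu(-km,m)|=|\int e(mf(y))\,d\mu|$ by invariance.
\end{proof}

\section{Proofs of the theorems (assuming three propositions)}
\begin{prop}\label{alt}
Exactly one of the following holds.
\begin{enumerate}
\item[(a)] $T$ is uniquely ergodic, and the invariant measure is diffuse, with a density $\rho\in L^2(\T^2)$.
\item[(b)] $T$ has finitely many ergodic measures, each attracting or repelling. Their conditional measures are purely atomic, and all atoms have the same mass. There is $Q\ge1$ such that a.e.\ fiber contains $Q$ atoms of attracting measures (\emph{attracting points}), alternating with $Q$ atoms of repelling measures (\emph{repelling points}). If $Y$ is a compact arc strictly between two consecutive repelling points, and the attracting point between them belongs to $\mu$, then
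\begin{equation}\label{attr}
\limsup_{n\to\infty}\frac1n\log|H_n(x,Y)|\le\lambda(\mu)<0.
\end{equation}
The analogous statement holds in backward time, with the two kinds of points interchanged.
\end{enumerate}
\end{prop}
In case (b) we let $\mu^u$ and $\mu^s$ be the averages of the attracting and of the repelling ergodic measures. Their conditional measures have $Q$ atoms of mass $1/Q$. Conclusion (3) of Theorem \ref{t1} holds as soon as $Q=1$.

Let $\vf_\delta^+(p)$ and $\vf_\delta^-(p)$ be the supremum and the infimum of
$$
\log\frac{h(x,y')-h(x,y)}{y'-y}
$$
over distinct points $(x,y),(x,y')$ at distance less than $\delta$ from $p$, in the maximum norm. These functions are bounded by $\log L$.

\begin{prop}\label{minb}
Suppose that \emph{(b)} holds and that, for some $\delta>0$,
\begin{equation}\label{H}
\int\vf^+_\delta\,d\mu<0\ \text{ for all attracting }\mu,\qquad\int\vf^-_\delta\,d\mu>0\ \text{ for all repelling }\mu.
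\end{equation}
Then $T$ is minimal.
\end{prop}
By bounded convergence, \eqref{H} holds if $\partial_yh$ is continuous. It also holds for maps \eqref{gf} with $f$ piecewise $C^1$, since $\sigma\ne0$ implies that horizontal circles have measure zero.

\begin{prop}\label{mina}
Suppose that \emph{(a)} holds and that $h$ is as in Theorem \ref{t2}$(1)$. Then $T$ is minimal, and
\begin{equation}\label{id}
\int_{\T^2}(\rho\circ T)^2\,\partial_xh\,\partial_yh\,dx\,dy=k.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{t1}]
Below, $C$ denotes constants which depend only on $\kappa$. The strips
$$
Z=\T\times(\T\setminus B),\qquad S=T\big(\T\times(\T\setminus A)\big)
$$
are $\ve$-thin. (The strip $S$ is taken from \cite{B}.) If $S\cap Z$ meets the fiber over $x+\omega$, then $g(x)$ lies in a fixed arc of length less than $2\ve$. So every ergodic $\mu$ satisfies
$$
\mu(S\cap Z)\le2\kappa^2\ve,\qquad1-\mu(S)=\mu(\T\times A)\le\mu(Z).
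$$
If $\mu$ were diffuse, Lemma \ref{thin} would give $1\le\mu(S)+\mu(Z)\le C\sqrt\ve$. Hence we are in case (b) when $\ve$ is small.

Let $\mu$ be attracting. We have $Z\setminus S\subset T(\T\times A)$, so $\sigma\ge1/(\kappa\ve)$ on $Z\setminus S$ by \eqref{rec}. Lemma \ref{thin} gives $\mu(Z\setminus S)\le C\sqrt\ve$. If $\mu$ is repelling, then $|\sigma|\ge\tau/f'\ge1/(\kappa\ve)$ on $S\setminus Z\subset\T\times B$, and so $\mu(S\setminus Z)\le C\sqrt\ve$. Consequently
\begin{equation}\label{loc}
\begin{aligned}
\mu(\T\times B)&\ge1-C\sqrt\ve&&\text{if $\mu$ is attracting},\\
\mu(\T\times A)&\ge1-C\sqrt\ve&&\text{if $\mu$ is repelling}.
\end{aligned}
\end{equation}
In the arc $B$, the number of attracting points exceeds the number of repelling points by at most one. Integrating over $x$ we get $Q(1-C\sqrt\ve)\le1+CQ\sqrt\ve$. Thus $Q=1$, which is (3).

Let $M\ge1$ and $z=\mu^u(S\cap\{\sigma>M\})$. Lemma \ref{thin} gives $z^2\le C(\ve+z/M)$. Since $1-\mu^u(S)\le C\sqrt\ve$, it follows that $\mu^u\{\sigma>M\}\le C\sqrt\ve+C/M$. Put $\Lambda=\log(1/(\kappa\ve))$. By \eqref{lyap} and \eqref{loc},
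$$
-\lambda(\mu^u)\ge\int_{\T\times B}\max(\Lambda-\log\sigma,0)\,d\mu^u\ge\int_0^\Lambda\big(1-C\sqrt\ve-Ce^{-\xi}\big)\,d\xi\ge\log\frac1\ve-C.
$$
Now (4) follows from \eqref{attr}. Since $\int_Y\partial_yH_n(x,y)\,dy=|H_n(x,Y)|$, Chebyshev's inequality and the Borel--Cantelli lemma give $\lambda(x,y)\le\lambda(\mu^u)$ a.e. This is (2).

It remains to verify \eqref{H} when $\log L\le\ve^{-1/2}$. As $B$ is open, $\lim_{\delta\to0}\vf_\delta^+\le\log\ve$ on $\T\times B$. Hence
$$
\lim_{\delta\to0}\int\vf^+_\delta\,d\mu^u\le(1-C\sqrt\ve)\log\ve+C\sqrt\ve\log L<0
$$
for small $\ve$. The integral of $\vf_\delta^-$ against $\mu^s$ is treated in the same way, using $A$. Proposition \ref{minb} gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
In all three cases $\partial_yh$ is continuous, so $T$ is minimal if (b) holds. Suppose that (a) holds. This excludes case (3), and case (1) is Proposition \ref{mina}.

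In case (2) we view the fiber as the boundary of the unit disc. Douady and Earle \cite{DE} assign to each non-atomic probability measure on the circle a point of the disc, its conformal barycenter, continuously and equivariantly under M\"obius maps. The harmonic measures seen from the barycenters of the $\mu_x$ therefore form an invariant measure which is equivalent to Lebesgue measure. So the unique invariant measure has full support, and $T$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Conjugating by $x\mapsto-x$ and $y\mapsto y+1/2$ if needed, we may assume $k,a>0$. The map is minimal by Theorem \ref{t2}. In case (a), a change of variables in \eqref{id} would give $\int\rho^2=1=\int\rho$. Then $\rho=1$, which is impossible since $T$ does not preserve area. So (b) holds.

Write $\theta=2\pi y$. Let $X_1,X_2,X_3$ be the means of $\cos\theta$, $\cos(\theta+a\sin\theta)$ and $\cos2\theta$, taken first with respect to $\mu^s$. Lemmas \ref{fourier} and \ref{trig} give
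$$
Q(X_1^2+X_2^2)\le\lambda(\mu^s)\le\frac{7a}5X_1-\frac{2a}5X_2-0.28a^2\le2(X_1^2+X_2^2)-0.015a^2.
$$
In the last step we used $bX\le2X^2+b^2/8$ twice. Hence $Q=1$. The statements on convergence, with $\lambda^u=\lambda(\mu^u)$, follow from \eqref{attr}, Birkhoff's theorem and the continuity of $\partial_yh$.

Now take the means with respect to $\mu^u$, and let $a\to0$. By Lemma \ref{fourier} and Taylor's formula,
$$
X_1^2+X_2^2+\tfrac12X_3^2\le-\lambda^u=-aX_1+\tfrac14a^2(1+X_3)+O(a^3).
$$
This shows first that all $X_i$ are $O(a)$. Then $X_2=X_1-a/2+O(a^2)$, and inserting this gives $2X_1^2=O(a^3)$. Thus $\lambda^u=-a^2/4+O(a^{5/2})$.
\end{proof}

\section{The ergodic measures}
In this section we prove Proposition \ref{alt}. The description of ergodic measures by multi-valued graphs, and the argument in Step 3, go back to Furstenberg \cite{F}.

\medskip
\noindent\emph{Step 1} (Local attraction): Let $\mu$ be attracting. Let $\chi_\delta(x,y)$ be the supremum of $\log\frac{h(x,y+v)-h(x,y)}v$ over $0<|v|\le\delta$. As $\delta\to0$, $\chi_\delta$ decreases boundedly to $\log\partial_yh$, $\mu$-a.e. For small $\delta$ its Birkhoff sums therefore tend to $-\infty$, and so are bounded above. It follows that $\mu$-a.e.\ $p=(x,y)$ has a neighborhood $Y$ in its fiber with $|H_n(x,Y)|\to0$. Since $\delta$ is arbitrarily small, every arc $Y\ni y$ with $|H_n(x,Y)|\to0$ satisfies \eqref{attr}.

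For a.e.\ $p$ we have $\mu_x(Y)>0$. For each $\delta>0$ and all large $n$, $\mu_{x_n}(B(y_n,\delta))\ge\mu_x(Y)$. By recurrence, $\mu_x(B(y,\delta))\ge\mu_x(Y)$, so $y$ is an atom of $\mu_x$. By ergodicity, $\mu_x$ consists of a fixed finite number of atoms of equal mass. For repelling measures the same holds in backward time.

\medskip
\noindent\emph{Step 2} (Case (b)): Suppose that some ergodic $\mu_0$ is not diffuse, and let $q$ be its number of atoms per fiber. For an atom $p=(x,y)$, let $y+\ell(p)$ be the next atom in the lifted fiber. A \emph{section} is a measurable function $0\le w\le\ell$, defined $\mu_0$-a.e., with
$$
h(x,y+w(p))=h(x,y)+w(Tp).
$$
By ergodicity, the sections are totally ordered. Each section carries an ergodic measure with $q$ atoms per fiber, namely the image of $\mu_0$ under $p\mapsto p+(0,w(p))$. By Lemma \ref{energy} this measure is not diffuse, so it is attracting or repelling.

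Every ergodic $\nu\ne\mu_0$ arises in this way. Indeed, $\nu_x$ gives mass $1/q$ to each open arc between consecutive atoms of $\mu_0$, and the smallest medians of $\nu_x$ in these arcs define a section. The points of the arcs strictly below the medians form an invariant set of measure at most $1/2$, and so do the points strictly above. Both sets are thus $\nu$-null.

There are only finitely many sections. Otherwise there is a strictly monotone sequence of sections $w_n$, and its limit $w$ is a section. By Step 1, for large $n$ there is a set of positive measure on which $|w_n-w|(T^jp)\to0$ as $j\to\infty$ or as $j\to-\infty$. This contradicts recurrence.

Let $w<w'$ be consecutive sections, and suppose that $w$ is attracting. The points which are forward asymptotic to $w$ form an interval. Its upper endpoint is larger than $w$ by Step 1, and at most $w'$ by recurrence. This endpoint is a section, so it equals $w'$. If $w'$ were attracting, some points would be asymptotic to both $w$ and $w'$, contrary to recurrence. So $w'$ is repelling, and by the same reasoning the whole arc between them is backward asymptotic to $w'$. If $w$ is repelling, we reverse time. This proves all of (b).

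\medskip
\noindent\emph{Step 3} (Case (a)): Suppose that all ergodic measures are diffuse, and let $\mu$ be one of them. It has a density in $L^2$. The map $\Phi(x,y)=(x,\mu_x([0,y]))$ sends $\mu$ to Lebesgue measure, and semi-conjugates $T$ to a measurable map $(x,z)\mapsto(x+\omega,z+\phi(x))$. Lebesgue measure is ergodic for the latter.

Let $\nu$ be $T$-invariant. The vertical translates of $\Phi_*\nu$ are invariant, and their average is Lebesgue measure. By ergodicity, $\Phi_*\nu$ is Lebesgue measure. In a.e.\ fiber only countably many points have more than one preimage under $\Phi$. Hence $\nu=\mu$. \qed

\section{Minimality in the hyperbolic case}
Here we prove Proposition \ref{minb}. Let $K$ be a non-empty closed invariant set and $I\times J$ an open rectangle. We shall show that they meet.

The idea is as follows. We find a short interval of $x$ over which the dynamics is hyperbolic for a long time $m$, after which the attracting curves quickly sweep through the circle. They pass through $I\times J$ for a set of $x$ which may be exponentially small in $m$. But Lemma \ref{thin} shows that $K$ follows these curves outside a set which is smaller still.

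The set $K$ carries an ergodic measure. We may assume that it is attracting. Otherwise we pass to $T^{-1}$ and reflect $x$. This preserves, with other constants, everything used below: the inequalities in $(A1)$, Lemmas \ref{cross}, \ref{slope} and \ref{thin}, statement (b), and \eqref{H}. By invariance, the number $Q_K\ge1$ of attracting points which lie in $K$ is the same in a.e.\ fiber.

\medskip
\noindent\emph{Step 1} (Choice of constants): Put $\ell=\log L$. Choose $0<c\le\ell$ such that all the integrals in \eqref{H} exceed $c$ in absolute value, and put $\vartheta=c/(1000\ell)$. Choose $n_1$ such that every interval of length at most $|I|/2$ is moved into $I$ by at most $n_1$ steps of the rotation.

By the theorems of Birkhoff, Egorov and Lusin, there are $0<\delta_0<\delta$ with $QL^{n_1}\delta_0\le|J|/6$, an integer $n_0$, and a compact set $P\subset\T$ with $|P|>1-\vartheta/4$, such that the following holds over $x\in P$.
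\begin{itemize}
\item[(P1)] The sets of attracting and of repelling points depend continuously on $x$. These $2Q$ points are at least $4\delta_0$ apart. Each of them either belongs to $K$ or has distance at least $4\delta_0$ from $K$.
\item[(P2)] Let $n\ge n_0$. A point at distance at least $\delta_0/2$ from the repelling points is, after $n$ steps, at distance less than $\delta_0/2$ from the attracting orbit to which it converges. The same holds in backward time, with the two kinds of points interchanged.
\item[(P3)] Let $n\ge n_0$. The sum of $\vf^+_\delta$ over the first $n$ points of each attracting orbit is at most $-cn$. The sum of $\vf_\delta^-$ over the first $n$ points of each repelling orbit is at least $cn$.
\end{itemize}
Next, let $m_0>n_0+n_1$ be a large integer. Finally, take $t>0$ so small that $t<\min(\delta_0,|I|/2)$ and $m_0Qkt<\vartheta/2$, and that the sets in (P1) over $x$ and $x+t$ are at Hausdorff distance less than $\delta_0/2$ whenever $x,x+t\in P$. The constants $C$ below do not depend on $m_0$ or $t$.

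\medskip
\noindent\emph{Step 2} (A long quiet period): Fix a Lebesgue typical point $x'$, and put $x''=x'+t$ and $\Delta=[x',x'']$. An \emph{orbit over $x$} is a lifted orbit whose base point at time $j$ is $x+j\omega$. Let $u_i'(j)$ and $s_i'(j)$, $i\in\Z$, be the positions at time $j$ of the attracting and repelling orbits over $x'$. We number them so that $s'_{i-1}<u'_i<s'_i$; thus $u'_{i+Q}=u'_i+1$. Define $u_i''$ and $s_i''$ over $x''$ in the same way.

Call $j$ \emph{good} if $x'+j\omega$ and $x''+j\omega$ both lie in $P$, and \emph{bad} otherwise. Bad times have frequency less than $\vartheta/2$. For good $j$ there is an integer $e_j$ such that
\begin{equation}\label{match}
|u''_i(j)-u'_{i+e_j}(j)|<\delta_0/2,\qquad|s''_i(j)-s'_{i+e_j}(j)|<\delta_0/2\qquad\text{for all }i.
\end{equation}
The inequality $u''_i>s'_{i+e_j-1}$ holds at time $j$, and by monotonicity at all later times. Therefore $e_j$ is non-decreasing. By Lemma \ref{cross}, $e_j/j\to Qkt$.

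Cut the positive time axis at the good times where $e_j$ takes a new value. There are infinitely many cuts, and their upper frequency is at most $Qkt<\vartheta/(2m_0)$. Hence there are consecutive cuts $j_0<j_5$ such that, with $m=j_5-j_0$,
\begin{equation}\label{bad}
\#\{\text{bad times in }[j_0,j_5)\}+m_0\le\vartheta m.
\end{equation}
Let $j_4$ be the last good time before $j_5$. We renumber the orbits over $x''$ so that $e_j=0$ at the good times in $[j_0,j_4]$. Then $e_*:=e_{j_5}\ge1$. By \eqref{bad} there are good times $j_1<j_2<j_3$ which divide $[j_0,j_4]$ into four intervals of length at least $m/5$. We also choose $j_6\in[j_5,j_5+n_1]$ with $\Delta+j_6\omega\subset I$. Put $r=e^{-cm/6}$.

\medskip
\noindent\emph{Step 3} (Contraction): Let $V_i=[s'_{i-1}(j_2)+\delta_0,\ s'_i(j_2)-\delta_0]$. An \emph{$i$-orbit} is an orbit $(y_j)$ over some $x\in\Delta$ with $y_{j_2}\in V_i$. For $j\ge j_2$ it lies between the orbits over $x'$ and over $x''$ which have the same position at time $j_2$. By (P2) and \eqref{match},
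\begin{equation}\label{tube}
|y_j-u'_i(j)|<\delta_0\qquad\text{for all good }j\in[j_2+n_0,j_4].
\end{equation}
For these $j$ put $c_j=\vf^+_\delta(x'+j\omega,u_i'(j))$, and for all other $j$ put $c_j=\ell$. Along $i$-orbits we have $\partial_yh\le e^{c_j}$ wherever the derivative exists. Moreover, two $i$-orbits over $x$ and $\tilde x$ satisfy
\begin{equation}\label{diff}
|y_{j+1}-\tilde y_{j+1}|\le\kappa|x-\tilde x|+e^{c_j}|y_j-\tilde y_j|.
\end{equation}
We claim that, for $j_2\le j\le j'\le j_6$,
\begin{equation}\label{sum}
c_j+\dots+c_{j'-1}\le-c(j'-j)+4\ell\vartheta m=-c(j'-j)+cm/250.
\end{equation}
Indeed, consider first the corresponding sum of $\vf^+_\delta$ along $u'_i$. We apply (P3) from the first good time in $[j,j')$, if at least $n_0$ terms remain. By \eqref{bad}, this leaves out at most $\vartheta m$ terms. Also by \eqref{bad}, at most $\vartheta m$ terms are changed when we pass to the $c_j$. Each term of either kind costs at most $2\ell$. This proves \eqref{sum}. Note that the right side is at most $\log r$ when $j'-j\ge m/5$.

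Let $\gamma_i(x,j)$ be the $i$-orbit over $x$ with $\gamma_i(x,j_2)=u'_i(j_2)$. For $j>j_2$ it is continuous and increasing in $x$. By \eqref{diff} and \eqref{sum},
\begin{gather}
|y_j-\gamma_i(x,j)|\le r\quad\text{for every $i$-orbit over $x$ and }j\in[j_3,j_6],\label{close}\\
\gamma_i(\cdot,j_6)\text{ has Lipschitz constant at most }\kappa me^{cm/250}.\label{lip}
\end{gather}

\medskip
\noindent\emph{Step 4} (The set $K$ follows the curves): Let $E\subset\T^2$ be the set of positions of the $i$-orbits at time $j_3$. By \eqref{tube} and \eqref{close}, it is $r$-thin. Let $\mu$ be a repelling ergodic measure. By \eqref{rec} we have $|\sigma|\ge|\sigma\circ T|/\partial_yh$. We apply this from time $j_3$ to time $j_4$, where we use $|\sigma|\ge1/(\kappa L)$. By \eqref{sum} we get $|\sigma|\ge1/(\kappa Lr)$ at $\mu$-a.e.\ point of $E$. Lemma \ref{thin} now gives $\mu(E)\le C\sqrt r$.

The atoms of $\mu_x$ have mass at least $1/Q$, and there are $Q$ arcs $V_i$ modulo 1. So, for all $x\in\Delta$ outside a set of measure $C\sqrt r$, no repelling orbit over $x$ is an $i$-orbit for any $i$. In other words, at time $j_2$ each repelling orbit over $x$ is within $\delta_0$ of some $s'_i(j_2)$.

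The same argument works in backward time on $[j_0,j_2]$, with $s'_i$ and $\vf_\delta^-$ in place of $u'_i$ and $\vf^+_\delta$. The orbits over $\Delta$ with $y_{j_2}\in[u'_i(j_2)+\delta_0,u'_{i+1}(j_2)-\delta_0]$ are within $\delta_0$ of $s'_i(j)$ at the good times $j\in[j_0,j_2-n_0]$. Hence they form an $r$-thin set at time $j_1$. For an attracting measure we have $\sigma\circ T\ge\sigma\,\partial_yh$. Applying this from time $j_0$ to time $j_1$ gives $\sigma\ge1/(\kappa r)$ on that set, so its measure is at most $C\sqrt r$.

We obtain a set $\mathcal N\subset\Delta$ with
\begin{equation}\label{exc}
|\mathcal N|\le C\sqrt r=Ce^{-cm/12},
\end{equation}
such that for $x\in\Delta\setminus\mathcal N$, at time $j_2$, each attracting point is within $\delta_0$ of some $u'_i(j_2)$ and each repelling point is within $\delta_0$ of some $s'_i(j_2)$. These neighborhoods are disjoint, and the two kinds of points alternate. Thus each neighborhood contains at most one of the points and, by counting, exactly one.

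Call $i$ \emph{marked} if the orbit $u'_i$ lies in $K$. There are $Q_K$ marked indices modulo $Q$. By (P1), the $Q_K$ attracting points in $K$ over $x+j_2\omega$ can only be near points $u'_i(j_2)$ with $i$ marked. So they occupy all of these neighborhoods, and we conclude:
\begin{equation}\label{occ}
\text{if $i$ is marked and $x\in\Delta\setminus\mathcal N$, then $K$ contains an $i$-orbit over $x$.}
\end{equation}

\medskip
\noindent\emph{Step 5} (The sweep): Let $i$ be marked. By (P1) and \eqref{match} at time $j_4$, the orbit $u''_i$ lies in $K$. By the same facts at time $j_5$, the index $i+e_*$ is marked. Since $e_*\ge1$, the intervals $[u'_i(j_6),u'_{i+e_*}(j_6)]$ with $i$ marked cover the circle.

We have $\gamma_i(x',j)=u'_i(j)$. By (P2) and \eqref{match}, $\gamma_i(x'',j_5)>u'_{i+e_*}(j_5)-\delta_0$. It follows that
$$
\gamma_i(\Delta,j_6)\supset\big[u'_i(j_6),\ u'_{i+e_*}(j_6)-L^{n_1}\delta_0\big].
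$$
So the images of the marked curves cover the circle, except for a set of measure at most $QL^{n_1}\delta_0\le|J|/6$. Modulo 1 there are at most $Q$ such curves. Hence one of them covers a subset of the middle third $J'$ of $J$ of measure at least $|J|/(6Q)$. By \eqref{lip}, for this $i$,
$$
|\{x\in\Delta:\gamma_i(x,j_6)\in J'\bmod1\}|\ge\frac{|J|}{6Q\kappa m}\,e^{-cm/250}.
$$
Recall that $m\ge m_0$. If $m_0$ was chosen large enough, this exceeds the bound in \eqref{exc}, and $r<|J|/3$. Take $x\notin\mathcal N$ in this set. By \eqref{occ} and \eqref{close}, $K$ contains an orbit over $x$ which is in $I\times J$ at time $j_6$. \qed

\section{Minimality in the absolutely continuous case}
We now prove Proposition \ref{mina}. The point is that \eqref{crosseq} is an equality, and this forces the density to be regular.

\medskip
\noindent\emph{Step 1} (Regularity of $\rho$): By invariance, $\rho=(\rho\circ T)\partial_yh$. Put
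$$
R=(\rho\circ T)^2\partial_yh=\rho^2/\partial_yh,\qquad\Omega(t)=\sup_{|z|\le t}\|\rho(\cdot+z)-\rho\|_2.
$$
Let $\rho_1(x,y)=\rho(x+\omega,y)$ and $G_t(x,\cdot)=h(x+t,\cdot)\circ h(x,\cdot)^{-1}$. For $t>0$ we have $t/\kappa\le G_t(x,y)-y\le\kappa t$. Consider
$$
\mathcal E(t)=\int_{\T^2}\int_y^{G_t(x,y)}\big(\rho_1(x,y)-\rho_1(x+t,y')\big)^2\,dy'\,dx\,dy.
$$
When the square is expanded, the cross term equals $-2kt$ by \eqref{crosseq}. Therefore
$$
\mathcal E(t)=\int_{\T^2}\rho_1^2\,(G_t-G_{-t})-2kt=\int_{\T^2}R(x,y)\big(h(x+t,y)-h(x-t,y)\big)\,dx\,dy-2kt.
$$
Translations are continuous in $L^2$, so $\mathcal E(t)=o(t)$. This gives $\int R\,\partial_xh=k$, which is \eqref{id}. Inserting this and shifting $x$ in one term, we find
$$
\mathcal E(t)=-\int_0^t\!\!\int_{\T^2}\big(R(x+\xi,y)-R(x,y)\big)\big(\partial_xh(x+\xi,y)-\partial_xh(x,y)\big)\,dx\,dy\,d\xi.
$$
The first factor has $L^1$-norm at most $C(\Omega(t)+t^\alpha)$, and the second is bounded by $Ct^\alpha$. For the triangle $\mathcal T_t=\{(\xi,v):0<v<\xi/\kappa,\ \xi<t\}$ we get
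$$
\int_{\mathcal T_t}\|\rho(\cdot+z)-\rho\|_2^2\,dz\le\int_0^t\mathcal E(\xi)\,d\xi\le Ct^{2+\alpha}(\Omega(t)+t^\alpha).
$$
The triangle contains a ball of radius $2c_1t$, where $c_1=c_1(\kappa)>0$. For $|z|\le c_1t$ we average the inequality
$$
\|\rho(\cdot+z)-\rho\|_2^2\le2\|\rho(\cdot+z+z')-\rho\|_2^2+2\|\rho(\cdot+z')-\rho\|_2^2
$$
over $z'$ in the concentric ball of radius $c_1t$. Since $\Omega$ is subadditive, this yields $\Omega(t)^2\le Ct^\alpha(\Omega(t)+t^\alpha)$. Hence $\Omega(t)\le Ct^\alpha$.

It follows that $\rho$ belongs to the Sobolev space $H^{\alpha'}(\T^2)$ for $1/2<\alpha'<\alpha$. We apply the one-dimensional Sobolev embedding in each variable. It shows that $\rho(x,\cdot)$ is continuous for a.e.\ $x$, and that there is $M$ with $\|\rho(x,\cdot)\|_{L^2(\T)}\le M$ for a.e.\ $x$.

\medskip
\noindent\emph{Step 2} (Conclusion): Let $K$ be a non-empty closed invariant set, with fibers $K_x$. By unique ergodicity, $\mu(K)=1$. Since $\rho(x,\cdot)$ is continuous, $K_x$ contains an arc of positive $\mu_x$-measure for a.e.\ $x$. The supremum of the measures of such arcs is an invariant function of $x$, so it equals a constant $\beta>0$ a.e. By the Cauchy--Schwarz inequality, $K_x$ contains an arc of length $(\beta/2M)^2$ for a.e.\ $x$, and then for all $x$, as $K$ is closed. So each $K_x$ contains one of finitely many fixed closed arcs. By Baire's theorem, $K$ contains an open rectangle $I'\times J'$.

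Suppose that $K\ne\T^2$. Then the complement of $K$ contains a segment $[x,x+t]\times\{y\}$ with $t<|I'|/2$. By Lemma \ref{cross} we can choose it so that $H_n(x+t,y)-H_n(x,y)\to\infty$. For infinitely many $n>0$ we have $[x,x+t]+n\omega\subset I'$. For large such $n$, the $n$th image of the segment meets $I'\times J'\subset K$. This contradicts the invariance of $K$. \qed

\section{Miscellaneous}
The first lemma is a form of a classical rectifiability criterion.

\begin{lemma}\label{rect}
Let $\mu$ be a Radon measure on $\R^2$ with $\mu(B(p,r))\le Cr$ for all $p$ and all small $r$. Let $\mathcal C$ be a non-empty open double cone with vertex $0$. Suppose that, for $\mu$-a.e.\ $p$,
$$
\limsup_{r\to0}\mu(B(p,r))/r>0,\qquad\mu\big(B(p,r)\cap(p+\mathcal C)\big)=o(r).
$$
Then $\mu$ is carried by countably many $C^1$ curves.
\end{lemma}
\begin{proof}
Let $F$ be a bounded Borel set on which the upper limit exceeds some $c>0$. By the density comparison theorem \cite[Theorem 6.9]{M}, the restrictions to $F$ of $\mu$ and of the Hausdorff measure $\mathcal H^1$ are bounded by constant multiples of each other. A purely unrectifiable set of finite $\mathcal H^1$-measure has positive upper density in $p+\mathcal C$ at $\mathcal H^1$-almost all of its points $p$ \cite[Corollary 15.16]{M}. So the purely unrectifiable part of $F$ is null. Thus $F$ is rectifiable, that is, it is covered by countably many $C^1$ curves up to a null set. Countably many such sets $F$ carry $\mu$.
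\end{proof}

The second lemma is the computation used in the proof of Theorem \ref{t3}.

\begin{lemma}\label{trig}
For $0<a<1$ and all $\theta\in\R$,
$$
\log(1+a\cos\theta)\le\frac{7a}5\cos\theta-\frac{2a}5\cos(\theta+a\sin\theta)-0.28a^2.
$$
\end{lemma}
\begin{proof}
Put $c=\cos\theta$ and $s=|\sin\theta|$. We must show that $G\ge0.28a^2$, where
$$
G=ac-\log(1+ac)+\tfrac25a\big(c(1-\cos as)+s\sin as\big).
$$
We have $s\sin as\ge\frac56as^2$. If $c\ge0$, then $ac-\log(1+ac)\ge(1-\log2)a^2c^2$, and so $G\ge a^2(0.3c^2+s^2/3)\ge0.3a^2$.

If $c<0$, then $ac-\log(1+ac)\ge a^2c^2/2$, and
$$
\tfrac25a|c|(1-\cos as)\le0.2a^2|c|s\le a^2(0.2c^2+0.05s^2).
$$
Thus $G\ge a^2\big(0.3c^2+(\frac13-0.05)s^2\big)\ge0.28a^2$.
\end{proof}

\begin{thebibliography}{KKHO}
\bibitem[AK]{AK} A. Avila and R. Krikorian, \emph{Monotonic cocycles}, Invent. Math. 202 (2015), 271--331.
\bibitem[BCJL]{BCJL} F. B\'eguin, S. Crovisier, T. J\"ager and F. Le Roux, \emph{Denjoy constructions for fibered homeomorphisms of the torus}, Trans. Amer. Math. Soc. 361 (2009), 5851--5883.
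\bibitem[B]{B} K. Bjerkl\"ov, \emph{On some generalizations of skew-shifts on $\T^2$}, arXiv:1610.03213.
\bibitem[CT]{CT} A. Chang and X. Tolsa, \emph{Analytic capacity and projections}, arXiv:1712.00594.
\bibitem[DE]{DE} A. Douady and C. J. Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. 157 (1986), 23--48.
\bibitem[DGK]{DGK} P. Duarte, A. Gorodetski and V. Kleptsyn, \emph{The fibered rotation number}, arXiv:2512.00195.
\bibitem[FW]{FW} G. Fuhrmann and J. Wang, \emph{Rectifiability of a class of invariant measures with one non-vanishing Lyapunov exponent}, Discrete Contin. Dyn. Syst. 37 (2017).
\bibitem[F]{F} H. Furstenberg, \emph{Strict ergodicity and transformation of the torus}, Amer. J. Math. 83 (1961), 573--601.
\bibitem[H]{H} M. R. Herman, \emph{Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2}, Comment. Math. Helv. 58 (1983), 453--502.
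\bibitem[Ja]{Ja} T. J\"ager, \emph{Strange non-chaotic attractors in quasiperiodically forced circle maps}, arXiv:0709.0269.
\bibitem[KKHO]{KKHO} J.-W. Kim, S.-Y. Kim, B. Hunt and E. Ott, \emph{Fractal properties of robust strange nonchaotic attractors in maps of two or more dimensions}, Phys. Rev. E 67 (2003), 036211.
\bibitem[M]{M} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.
\bibitem[R]{R} K. Rajasekar, \emph{Synchronisation under quasi-periodic forcing of circle diffeomorphisms with two attracting and two repelling fixed points}, arXiv:2611.30217.
\bibitem[Y]{Y} L.-S. Young, \emph{Lyapunov exponents for some quasi-periodic cocycles}, Ergodic Theory Dynam. Systems 17 (1997), 483--504.
\end{thebibliography}
\end{document}
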